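\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{On the density of sets avoiding distance 1 in nearly Euclidean planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a norm on $\R^2$ with unit ball $B$, let $m_1(B)$ be the supremum of the upper densities of the measurable sets with no two points at distance $1$, and let $\chi_f(B)$ be the fractional chromatic number of the unit-distance graph.

We prove that $m_1(B)\leq 0.2471$ for every norm close enough to the Euclidean one, and that $\chi_f(B)\geq 4.046$ if moreover $B$ is a polygon. These bounds come from a limit theorem, valid at every strictly convex norm in every dimension. We also prove that $\chi_f(B)=1/m_1(B)$ for a dense family of planar norms. The record $0.2470$ for the Euclidean norm itself is not lowered.
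\end{abstract}

\section{Introduction}

A \emph{unit ball} is a compact convex set $B\subset\R^n$, $n\geq2$, which is symmetric about the origin and has nonempty interior. A set $A$ \emph{avoids distance 1} for the associated norm if $x-y\notin\partial B$ for all $x,y\in A$. We study the supremum $m_1(B)$ of the upper densities of such measurable sets, together with the fractional chromatic number $\chi_f(B)$ of the unit-distance graph (see Subsection \ref{sub:def} for definitions). We write $D$ for the Euclidean unit disc.

The densest known set avoiding Euclidean distance 1 was found by Croft \cite{Croft}. It is expected to be optimal (see \cite{DV}):

\begin{conjecture}\label{conj:Croft}
$m_1(D)=0.22936\ldots$, the density of Croft's set.
\end{conjecture}

Using a graph on 607 vertices, Bellitto, P\^echer and S\'edillot \cite{BPS} proved that
$$m_1(D)\leq 0.25647\qquad\text{and}\qquad\chi_f(D)\geq 3.8991.$$
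Matolcsi, Ruzsa, Varga and Zs\'amboki \cite{MRVZ} reached $\chi_f(D)\geq4$, and D\'ucz and Varga \cite{DV} made this inequality strict. The current record, which settled Erd\H os' conjecture $m_1(D)<1/4$, is due to Ambrus, Csisz\'arik, Matolcsi, Varga and Zs\'amboki:
\begin{equation}\label{eq:record}
m_1(D)\leq0.2470\qquad\text{\cite[Theorem 1]{ACMVZ}}.
\end{equation}
Li and Su \cite{LS} recently showed that $\chi_f(D)=1/m_1(D)$, using a rigidity theorem from \cite{OAI}.

These bounds rest on finite configurations with many Euclidean unit distances, which an arbitrarily small change of norm may destroy. The obstruction is real. Alon, Buci\'c and Sauermann \cite{ABS} proved that, outside a meagre set of planar norms, the unit-distance graph is $4$-colorable, so that no finite graph can give a bound below $1/4$. For the planar norms whose ball tiles by translation, $m_1(B)$ equals $1/4$ \cite{BBMP}. To our knowledge, $m_1(B)<1/4$ has not been established for any planar ball other than an ellipse.

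Call a planar unit ball \emph{parabolic} if its boundary is a finite union of arcs of parabolas. Our main result extends both inequalities of \cite{BPS}, with better constants, to non-Euclidean norms.

\begin{theorem}\label{th:main}
There is $\eta>0$ such that every unit ball $B$ with $(1-\eta)D\subset B\subset(1+\eta)D$ satisfies
\begin{equation}\label{eq:main1}
m_1(B)\leq0.2471.
\end{equation}
If moreover $B$ is a polygon or is parabolic, then
\begin{equation}\label{eq:main2}
\chi_f(B)\geq4.046.
\end{equation}
\end{theorem}

For instance, both bounds hold for the regular $2k$-gon when $k$ is large, and the first holds for the $\ell_p$ norm when $p$ is close to $2$. Convexity cannot be dropped from \eqref{eq:main1}, and \eqref{eq:main2} fails for most balls near $D$ (Subsection \ref{sub:sharp}).

Theorem \ref{th:main} follows from \eqref{eq:record} and from the next two results. Convergence of balls refers to the Hausdorff distance.

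\begin{theorem}\label{th:limit}
Let $B\subset\R^n$ be a strictly convex unit ball and let $B_k$ be unit balls converging to $B$. Then $m_1(B_k)\to m_1(B)$. If the $B_k$ are polytopes, then also $\chi_f(B_k)\to1/m_1(B)$.
\end{theorem}

\begin{theorem}\label{th:equal}
If $B$ is parabolic, then $\chi_f(B)=1/m_1(B)$.
\end{theorem}

Parabolic balls are dense. Indeed, any planar ball is close to a symmetric polygon with short sides, and each vertex can be rounded by the parabola tangent to the two adjacent sides at their midpoints.

We stress what is not proved here. For the Euclidean norm we do not improve \eqref{eq:record}, and Conjecture \ref{conj:Croft} remains open. Our argument also gives no explicit value of $\eta$.

Several ideas are borrowed. The passage from an invariant random independent set to its continuous part comes from \cite{OAI} and, for a single independent set, from Li and Su \cite{LS}; see also the related work of Davies \cite{Davies}. Lemma \ref{lem:soft} is a supersaturation statement in the spirit of Bukh \cite{Bukh}, here for a varying norm. In \cite{OAI,LS} the discontinuous part is controlled through rotations. These are not available for our norms, and we replace the rigidity theorem by elementary averages along facets and parabolas.

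The rest of the paper has four sections:
\begin{itemize}
\item Section \ref{sec:prelim} gathers definitions and two lemmas;
\item Section \ref{sec:soft} bounds functions with few pairs at distance 1;
\item Section \ref{sec:transfer} builds such functions from independent sets of finite graphs;
\item Section \ref{sec:proof} proves the theorems and discusses their hypotheses.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We first compare the three parameters that we use. We then study a natural measure on the unit sphere.

\subsection{Density, fractional chromatic number and independence ratio}\label{sub:def}

Write $|A|$ for the Lebesgue measure of $A$. Its \emph{upper density} is
$$\limsup_{R\to\infty}\,(2R)^{-n}\,|A\cap[-R,R]^n|.$$
The \emph{unit-distance graph} of $B$ has vertex set $\R^n$, with $x$ and $y$ adjacent when $x-y\in\partial B$. Its fractional chromatic number $\chi_f(B)$ is the infimum of the ratios $a/b$ such that some list of $a$ independent sets covers every point at least $b$ times.

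Let $\overline\alpha(B)$ be the infimum of $\alpha(F)/\#F$ over the finite nonempty sets $F\subset\R^n$, where $\alpha(F)$ is the largest size of an independent subset of $F$. The following facts are standard.

\begin{lemma}\label{lem:basic}
For every unit ball $B$,
$$m_1(B)\leq\frac1{\chi_f(B)}\leq\overline\alpha(B).$$
Moreover, if $B_k\to B$, then $\liminf m_1(B_k)\geq m_1(B)$.
\end{lemma}

\begin{proof}
If $a$ independent sets cover every point $b$ times, one of them contains at least a fraction $b/a$ of any given finite set. This gives the second inequality.

Let $\varepsilon>0$. By inner regularity, there are arbitrarily large $R$ and compact sets $K\subset[-R,R]^n$ avoiding distance 1 with $|K|\geq(m_1(B)-\varepsilon)(2R)^n$. The set of distances in $K$ is compact, so it misses a neighborhood of $1$. The same holds for the union of the half-open cubes of a fine grid $h\Z^n$ that meet $K$.

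Repeat this union with period $Mh=2R+O(1)$ in every coordinate, leaving distance at least $2$ between copies. For large $R$ we obtain a periodic set $A$ of density $\delta\geq m_1(B)-2\varepsilon$, whose distances miss a neighborhood of $1$.

The $M^n$ translates of $A$ by $h\{0,\dots,M-1\}^n$ cover every point $\delta M^n$ times, so $\chi_f(B)\leq1/\delta$. The set $A$ also avoids distance 1 for $B_k$ when $k$ is large. Letting $\varepsilon\to0$ proves the remaining claims.
\end{proof}

The proof shows that periodic sets suffice to approach $m_1(B)$. Thus \eqref{eq:record}, stated in \cite{ACMVZ} for densities in discs, applies with our definition.

\subsection{The cone measure}

The \emph{cone measure} $\sigma_B$ is the probability measure on $\partial B$ given by
$$\sigma_B(E)=\frac{|\{tx: x\in E,\ 0\leq t\leq1\}|}{|B|}.$$
It is symmetric, it has full support, and it is uniform on each facet of a polytope. When $B$ is a polytope, $w(B)$ denotes the largest cone measure of a facet.

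\begin{lemma}\label{lem:cone}
Let $B$ be strictly convex and let $B_k\to B$. Then:
\begin{enumerate}
\item[(a)] $\sup_{\xi}|\widehat\sigma_{B_k}(\xi)-\widehat\sigma_B(\xi)|\to0$;
\item[(b)] $\widehat\sigma_B(\xi)\to0$ as $\xi\to\infty$;
\item[(c)] if the $B_k$ are polytopes, then $w(B_k)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be any unit ball and $e$ a Euclidean unit vector. Let $\pi_{C,e}$ be the image of $\sigma_C$ under $x\mapsto x\cdot e$, and let $s(t)$ be the $(n-1)$-dimensional volume of $C\cap\{x\cdot e=t\}$. By Brunn's theorem, $s^{1/(n-1)}$ is concave on its support $[-h,h]$. For smooth $\varphi$, we compute $\int_{rC}\varphi(x\cdot e)\,dx$ in two ways:
$$n|C|\int_0^r\rho^{n-1}\int\varphi(\rho t)\,d\pi_{C,e}(t)\,d\rho=r^n\int\varphi(rt)s(t)\,dt.$$
Differentiate at $r=1$ and integrate by parts. This shows that $\pi_{C,e}$ has density
$$\frac{(n-1)s(t)-ts'(t)}{n|C|}$$
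on $(-h,h)$, and mass $hs(h)/(n|C|)$ at each of $\pm h$. For $C=B$ we have $s(h)=0$ by strict convexity, so $\pi_{B,e}$ is absolutely continuous.

Suppose that $e_k\to e$. The section functions of $(B_k,e_k)$ converge to that of $(B,e)$ in the interior of its support. By concavity, their derivatives converge almost everywhere there. Hence the corresponding densities $g_k$ converge almost everywhere on this interval to the density $g$ of $\pi_{B,e}$. Since all these measures have mass $1$, their distance in total variation satisfies
$$\|\pi_{B_k,e_k}-\pi_{B,e}\|\leq2\int(g-g_k)_+\longrightarrow0.$$

This also applies to the constant sequence $B$, so $e\mapsto\pi_{B,e}$ is continuous. By compactness of the set of directions, $\sup_e\|\pi_{B_k,e}-\pi_{B,e}\|\to0$.

Now $\widehat\sigma_C(te)=\widehat\pi_{C,e}(t)$, which gives (a). The densities of the $\pi_{B,e}$ form a compact subset of $L^1(\R)$, so the Riemann--Lebesgue lemma gives (b). Finally, a facet of $B_k$ with normal $e$ produces an atom of $\pi_{B_k,e}$ of the same mass, whereas $\pi_{B,e}$ has no atom. This gives (c).
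\end{proof}

\section{Functions with few pairs at distance 1}\label{sec:soft}

Functions on a cube are extended by zero. For $g\in L^2(\R^n)$ real-valued, put
$$Q_B(g)=\iint g(x)g(x+u)\,dx\,d\sigma_B(u)=(2\pi)^{-n}\int\widehat\sigma_B(\xi)\,|\widehat g(\xi)|^2\,d\xi.$$

\begin{lemma}\label{lem:soft}
Let $B\subset[-c,c]^n$ be strictly convex, let $B_k\to B$, and let $L>0$. If the measurable functions $g_k:[0,L]^n\to[0,1]$ satisfy $Q_{B_k}(g_k)\to0$, then
$$\limsup_k\int g_k\leq m_1(B)\,(L+2c)^n.$$
\end{lemma}

\begin{proof}
Passing to a subsequence, we may assume that $\int g_k$ tends to the upper limit and that $g_k$ converges weakly in $L^2$ to some $g:[0,L]^n\to[0,1]$. By Lemma \ref{lem:cone}(a) and Plancherel's theorem, $Q_B(g_k)\to0$.

The functions $\widehat g_k$ are uniformly bounded and converge pointwise to $\widehat g$. Hence the part of the Fourier integral for $Q_B(g_k)$ over any bounded set converges to the corresponding part for $g$. By Lemma \ref{lem:cone}(b), the part over large frequencies is small, uniformly in $k$. Therefore $Q_B(g)=0$.

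The function $u\mapsto\int g(x)g(x+u)\,dx$ is continuous and nonnegative, and $\sigma_B$ has full support. So this function vanishes on $\partial B$. With $E=\{g>0\}$, this means that $|E\cap(E-u)|=0$ for every $u\in\partial B$.

Let $A$ be the set of Lebesgue density points of $E$. If both $x$ and $x+u$ were in $A$, then $E\cap(E-u)$ would have density $1$ at $x$. Thus $A$ avoids distance 1, and so does $A+(L+2c)\Z^n$. It follows that
$$\int g\leq|E|=|A|\leq m_1(B)(L+2c)^n.\qedhere$$
\end{proof}

\section{From finite graphs to measurable functions}\label{sec:transfer}

This section proves the following statement. We set $w(B)=0$ when $B$ is parabolic.

\begin{proposition}\label{prop:transfer}
Let $B$ be a polytope or a parabolic ball. Let $L>0$, and let $\varepsilon\in(0,1]$ satisfy $\varepsilon^2\geq w(B)$. There is a measurable function $g:[0,L]^n\to[0,1]$ with
$$\int g\geq(\overline\alpha(B)-\varepsilon)L^n\qquad\text{and}\qquad Q_B(g)\leq2\varepsilon L^n.$$
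\end{proposition}

\subsection{A random independent set and its continuous part}

Let $\Omega$ be the set of all independent sets of the unit-distance graph. It is a closed subset of the compact space $\{0,1\}^{\R^n}$.

Given finitely many vectors, take a large box $F$ in the free abelian group that they generate. Then $\#(F\triangle(F+x))/\#F$ is as small as we wish for each of these vectors $x$. Choose an independent set $I\subset F$ with $\#I\geq\overline\alpha(B)\,\#F$, and consider the law of $I-z$ for $z$ uniform in $F$. A weak-$*$ cluster point of these laws is a translation-invariant Radon probability measure $\mu$ on $\Omega$ with
$$\mu\{\omega:0\in\omega\}\geq\overline\alpha(B).$$

Let $H$ be the real Hilbert space $L^2(\mu)$, and define commuting isometries of $H$ by $T_xv(\omega)=v(\omega-x)$. Let $f$ be the indicator function of $\{\omega:0\in\omega\}$. Then
\begin{equation}\label{eq:f}
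\langle f,1\rangle\geq\overline\alpha(B)\qquad\text{and}\qquad\langle T_uf,f\rangle=0\quad(u\in\partial B).
\end{equation}

The map $x\mapsto T_xf$ need not be continuous. For a linear subspace $W\subset\R^n$, put
$$H_W=\{v\in H:\ \|T_xv-v\|\to0\text{ as }x\to0\text{ in }W\}.$$
This is a closed subspace, invariant under all the $T_x$. Its orthogonal projection $P_W$ therefore commutes with all the $T_x$. Write
$$P=P_{\R^n},\qquad p=Pf,\qquad q=f-p.$$

\begin{lemma}\label{lem:proj}
If $W+W'=\R^n$, then $P_WP_{W'}=P$. Moreover,
$$0\leq p\leq1,\qquad\langle p,1\rangle\geq\overline\alpha(B),\qquad\|q\|^2\leq\tfrac14,$$
and $\langle T_up,p\rangle=-\langle T_uq,q\rangle$ for every $u\in\partial B$.
\end{lemma}

\begin{proof}
Since $P_W$ commutes with translations, it maps $H_{W'}$ into itself. Being self-adjoint, it commutes with $P_{W'}$. So $P_WP_{W'}$ is the projection onto $H_W\cap H_{W'}$, and this intersection is $H_{\R^n}$.

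The truncation $\min(\max(p,0),1)$ belongs to $H_{\R^n}$ and is at least as close to $f$ as $p$ is. It thus equals $p$. Constants belong to $H_{\R^n}$, so $\langle p,1\rangle=\langle f,1\rangle$ and $\|q\|\leq\|f-\frac12\|=\frac12$. The last identity follows from \eqref{eq:f}, because both $H_{\R^n}$ and its orthogonal complement are invariant.
\end{proof}

\subsection{Averages along facets and parabolas}

We need to integrate functions that may not be measurable. The abelian group $\R^d/\Z^d$, with the discrete topology, has an invariant mean. For a bounded function $\varphi$ on $\R^d$ with bounded support, let $\int^*\varphi$ be the mean of $\sum_{z\in\Z^d}\varphi(\cdot+z)$.

The functional $\int^*$ is linear, positive and translation-invariant, and it gives mass $1$ to $[0,1)^d$. Hence it gives every half-open cube of rational side its volume, and so it agrees with the Riemann integral whenever the latter exists. We write $\int^*_\Phi\varphi$ for $\int^*\mathbf 1_\Phi\,\varphi$.

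\begin{lemma}\label{lem:flat}
Let $\lambda:\R^d\to\R^n$ be an injective linear map with image $W$, and let $\Phi\subset\R^d$ be a polytope. If $P_Wv=0$, then
$$\int_\Phi^*\langle T_{\lambda t}v,z\rangle\,dt=0\qquad\text{for every }z\in H.$$
\end{lemma}

\begin{proof}
The left-hand side is a bounded linear form in $z$, so it equals $\langle y,z\rangle$ for some $y\in H$. It vanishes for $z\in H_W$, so $y\perp H_W$. On the other hand, translation invariance gives
$$\|T_{\lambda s}y-y\|\leq|\Phi\triangle(\Phi+s)|\,\|v\|,$$
which tends to $0$ with $s$. Hence $y\in H_W$, and so $y=0$.
\end{proof}

\begin{lemma}\label{lem:parabola}
Let $n=2$ and $\gamma(t)=x_0+ta+t^2b$, where $a$ and $b$ are linearly independent. If $Pv=0$, then for every compact interval $J$,
$$\int_J^*\langle T_{\gamma(t)}v,z\rangle\,dt=0\qquad\text{for every }z\in H.$$
\end{lemma}

\begin{proof}
We may assume that $\|v\|,\|z\|\leq1$. Write $v=v_1+v_2$ with $v_1=P_{\R b}v$, and let $\varepsilon>0$.

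We first treat $v_1$. By Lemma \ref{lem:proj}, $P_{\R a}v_1=Pv=0$. Since $v_1\in H_{\R b}$, we can cut $J$ into finitely many intervals, each containing a point $t_0$ such that
$$\|T_{\gamma(t)}v_1-T_{ta}T_{x_0+t_0^2b}v_1\|\leq\varepsilon$$
throughout the interval. The vector $T_{x_0+t_0^2b}v_1$ is orthogonal to $H_{\R a}$, so Lemma \ref{lem:flat} applies on each interval. The contribution of $v_1$ is thus at most $\varepsilon|J|$ in absolute value.

For $v_2$ we use van der Corput's method. Choose distinct numbers $h_1,\dots,h_m$ in $(0,\varepsilon)$. Translation invariance and the Cauchy--Schwarz inequality give
$$\left|\int_J^*\langle T_{\gamma(t)}v_2,z\rangle\,dt\right|\leq2\varepsilon+\left(|J|\int_J^*\Big\|\frac1m\sum_{i=1}^mT_{\gamma(t+h_i)}v_2\Big\|^2dt\right)^{1/2}.$$
For $i\neq j$, the vector $\gamma(t+h_i)-\gamma(t+h_j)$ equals $2t(h_i-h_j)b$ plus a vector independent of $t$. As $P_{\R b}v_2=0$, Lemma \ref{lem:flat} shows that the cross terms of the square have integral $0$. The right-hand side is therefore at most $2\varepsilon+|J|/\sqrt m$. We conclude by letting $m\to\infty$ and $\varepsilon\to0$.
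\end{proof}

\subsection{Proof of Proposition \ref{prop:transfer}}

The function $u\mapsto\langle T_up,p\rangle$ is continuous and nonnegative. We claim that
\begin{equation}\label{eq:key}
\int\langle T_up,p\rangle\,d\sigma_B(u)\leq\frac{w(B)}2.
\end{equation}

\paragraph{Parabolic balls.}
Let $\gamma(J)$ be one of the arcs of $\partial B$. By Lemmas \ref{lem:proj} and \ref{lem:parabola},
$$\int_J\langle T_{\gamma(t)}p,p\rangle\,dt=-\int_J^*\langle T_{\gamma(t)}q,q\rangle\,dt=0.$$
So $\langle T_up,p\rangle$ vanishes on every arc, and \eqref{eq:key} holds.

\paragraph{Polytopes.}
Let $\Phi$ be a facet, parallel to the linear hyperplane $W$, and let $q_W=P_Wq$. Parametrize $\Phi$ affinely, so that $\sigma_B$ becomes a multiple of Lebesgue measure. By Lemma \ref{lem:proj}, for $u\in\Phi$,
$$\langle T_up,p\rangle=-\langle T_uq_W,q_W\rangle-\langle T_u(q-q_W),q-q_W\rangle.$$
Apply $\int^*$ over the facet. The last term contributes $0$ by Lemma \ref{lem:flat}, so
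$$\int_\Phi\langle T_up,p\rangle\,d\sigma_B(u)\leq\sigma_B(\Phi)\,\|q_W\|^2.$$

For distinct hyperplanes $W$ and $W'$, Lemma \ref{lem:proj} gives $\langle q_W,q_{W'}\rangle=\langle Pq,q\rangle=0$. Bessel's inequality then yields $\sum_W\|q_W\|^2\leq\|q\|^2\leq1/4$. At most two facets are parallel to a given $W$, so summing over the facets gives \eqref{eq:key}.

\paragraph{Choosing a sample.}
The map $x\mapsto T_xp$ is uniformly continuous on $[0,L]^n$, so it is a uniform limit of step maps with values in $H$. These converge in $L^2([0,L]^n\times\Omega)$. We obtain a jointly measurable function $(x,\omega)\mapsto g_\omega(x)\in[0,1]$ such that $\omega\mapsto g_\omega(x)$ equals $T_xp$ for almost every $x$ in the cube.

By Fubini's theorem, Lemma \ref{lem:proj} and \eqref{eq:key},
$$\int_\Omega\left(\int g_\omega-\frac{Q_B(g_\omega)}{\varepsilon}\right)d\mu(\omega)\geq\left(\overline\alpha(B)-\frac{w(B)}{2\varepsilon}\right)L^n\geq(\overline\alpha(B)-\varepsilon)L^n.$$
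Hence some $g=g_\omega$ satisfies $\int g-Q_B(g)/\varepsilon\geq(\overline\alpha(B)-\varepsilon)L^n$. Since $Q_B(g)\geq0$ and $\int g\leq L^n$, both required inequalities follow. \qed

\section{Proof of the theorems}\label{sec:proof}

\subsection{Upper bounds and limits}

\begin{proof}[Proof of Theorem \ref{th:limit}]
Fix $L>0$. For each $k$, take a measurable set avoiding distance 1 for $B_k$ whose upper density exceeds $m_1(B_k)-1/k$. By averaging, some cube of side $L$ meets it in measure at least $(m_1(B_k)-2/k)L^n$. Translate this intersection into $[0,L]^n$ and let $g_k$ be its indicator function. Then $Q_{B_k}(g_k)=0$, and Lemma \ref{lem:soft} gives
$$L^n\limsup_k m_1(B_k)\leq m_1(B)(L+2c)^n.$$
Let $L\to\infty$. Together with Lemma \ref{lem:basic}, this proves that $m_1(B_k)\to m_1(B)$.

Suppose now that the $B_k$ are polytopes. Apply Proposition \ref{prop:transfer} to $B_k$ with $\varepsilon_k=\sqrt{w(B_k)}$, which tends to $0$ by Lemma \ref{lem:cone}(c). The resulting functions satisfy the hypothesis of Lemma \ref{lem:soft}. Letting $L\to\infty$ as before, we get
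$$\limsup_k\overline\alpha(B_k)\leq m_1(B).$$
Since $m_1(B_k)\leq1/\chi_f(B_k)\leq\overline\alpha(B_k)$, all three quantities converge to $m_1(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:equal}]
A parabolic ball is strictly convex and has $w(B)=0$. Apply Proposition \ref{prop:transfer} with $\varepsilon=1/k$, and then Lemma \ref{lem:soft} with $B_k=B$. This gives $\overline\alpha(B)L^2\leq m_1(B)(L+2c)^2$ for every $L$. So $\overline\alpha(B)\leq m_1(B)$, and Lemma \ref{lem:basic} concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Theorem \ref{th:limit} and \eqref{eq:record}, any sequence $B_k\to D$ satisfies $\lim m_1(B_k)\leq0.2470$. If the $B_k$ are polygons, then also $\lim\chi_f(B_k)\geq1/0.2470>4.048$. Hence, for $\eta$ small enough, \eqref{eq:main1} holds for all balls in the stated range and \eqref{eq:main2} holds for the polygons among them. For parabolic balls, \eqref{eq:main2} follows from \eqref{eq:main1} and Theorem \ref{th:equal}, since $1/0.2471>4.046$.
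\end{proof}

\subsection{The hypotheses of Theorem \ref{th:main} are needed}\label{sub:sharp}

\paragraph{Convexity.}
For $h>0$, the set $A_h=(h\Z+[0,h/2))^2$ has density $1/4$. No difference of two of its points has a coordinate in $h(\Z+\frac12)$. Let $C_h$ be the union of the squares $z+[-h/2,h/2]^2$ with $z\in h\Z^2\cap D$. Every point of $\partial C_h$ has such a coordinate, so $A_h-A_h$ misses $\partial C_h$. Yet $\partial C_h$ is symmetric and converges to the unit circle as $h\to0$. Thus \eqref{eq:main1} fails for non-convex curves, however close they are to the circle.

\paragraph{The shape of the ball in \eqref{eq:main2}.}
By \cite{ABS}, every planar unit ball outside a meagre set satisfies $\chi_f(B)\leq4$. Consequently, most balls near $D$ satisfy
$$m_1(B)\leq0.2471<\frac14\leq\frac1{\chi_f(B)}.$$
For these norms, the bound \eqref{eq:main1} is beyond the reach of any finite unit-distance graph, and the equality of Li and Su fails. By Theorem \ref{th:equal}, the same equality holds on a dense set of norms. In particular, $\chi_f$ is discontinuous at every ball of a neighborhood of $D$.

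\section*{Concluding remark}

Theorem \ref{th:limit} carries any bound for a strictly convex norm over to the nearby norms. For example, Wong \cite{Wong} proved $m_1\leq0.1425<1/7$ for Euclidean three-space. It follows that every symmetric polytope close enough to the Euclidean ball of $\R^3$ has $\chi_f>7$, so that its unit-distance graph needs at least eight colors.

In the plane, it is natural to expect that $m_1(B)\leq1/4$ for every norm. We have not been able to prove this. By Lemma \ref{lem:basic} and Theorem \ref{th:equal}, it is equivalent to the statement that $\chi_f(B)\geq4$ for every parabolic ball.

\end{document}
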